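\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\Ocal{{\mathcal O}}
\def\Ecal{{\mathcal E}}
\def\Ical{{\mathcal I}}
\def\Ncal{{\mathcal N}}
\def\Scal{{\mathcal S}}
\def\Xcal{{\mathcal X}}
\def\Mbar{\overline{\mathfrak M}}
\def\Sbar{\overline{\mathfrak S}}
\def\eps{\varepsilon}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\title{On stable Schoen surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stable limits of Schoen surfaces and their canonical maps.
Either the limit is a reducible surface attached to a stable curve of genus 2,
or its canonical map is a finite morphism of degree 2 onto a stable surface cut
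out on the Igusa quartic by an explicit smooth quadric. The normalization of the
compactified moduli space is described by means of the $W(E_6)$--invariant
quintic fourfold. We also prove that the analogues of Schoen's reducible surface
in genus $g\ge 3$ cannot be smoothed.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth curve of genus 2. Glue its Jacobian to $C\times C$,
identifying the theta divisor with the diagonal, and call the result $V_C$.
Schoen proved in \cite{Sc} that $V_C$ deforms to a 4--dimensional family of
smooth surfaces of general type with $p_g=5$, $q=4$, $K^2=16$, the \emph{Schoen
surfaces}.

Ciliberto, Mendes Lopes and Roulleau showed in \cite{CMR} that a \emph{general}
Schoen surface is, via its canonical map, a double cover of a 40--nodal complete
intersection of type $(2,4)$ in $\PP^4$. Beauville \cite{Be} wrote the quartic in
the form $b^2-ac$. Rito, Roulleau and Sarti \cite{RRS} then found that one may
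take the Igusa quartic, and obtained the quadric by computer, as the dual of a
quadric touching the Segre cubic at ten points. These results hold on an
unspecified dense open subset of the moduli space.

Here we treat every point of the moduli space and of its compactification. Let
$\Sbar$ be the closure of the locus of Schoen surfaces in the
Koll\'ar--Shepherd-Barron--Alexeev moduli space. We call its points \emph{stable
Schoen surfaces}. The definition of $V_C$ extends to stable curves (see
\S\ref{sec:V}), and we prove:

\begin{main}[see Theorem \ref{thm:main}]
A stable Schoen surface $S$ is Gorenstein, and exactly one of the following holds:
\begin{enumerate}
\item[(i)] $S$ is smooth. Its canonical map is a finite morphism of degree $2$
onto the intersection of the Igusa quartic with a smooth quadric. The image has
$40$ nodes and no other singularity, and the nodes are the branch locus.
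\item[(ii)] $S$ is not normal, and its canonical map is again a finite morphism
of degree $2$ onto the intersection of the Igusa quartic with a smooth quadric.
The image is a stable surface, singular along three concurrent lines.
\item[(iii)] $S\cong V_C$ for a stable curve $C$ of genus $2$, and $C$ lies in the
base locus of $|K_S|$.
\end{enumerate}
The surfaces in {\rm (ii)} and those in {\rm (iii)} form two irreducible families
of dimension $3$.
\end{main}

So the canonical double cover of \cite{CMR} persists on all of $\Sbar$ except
along the image of $\overline M_2$, and a normal stable Schoen surface is smooth.
The quadrics are given by the closed formula \eqref{eq:Q}. Its parameter moves on
the $W(E_6)$--invariant quintic fourfold studied by Hunt \cite{Hu}, and this
yields an explicit description of the normalization of $\Sbar$.

The surface $V_C$ has an analogue for any smooth curve of genus $g\ge2$ on an
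abelian surface, and it is asked in \cite{CMR} whether this can be smoothed when
$g\ge3$. Proposition \ref{prop:genus} shows that it cannot. Hence the theorem
covers every smoothing of a surface of this kind.

Explicit compactifications are known for several families built from products of
curves or as abelian covers (see \cite{AP,FNWZ,Li,Ro}). There one degenerates the
curves or the branch divisor. Our approach is numerical. We find the stable limit
at every smooth point of the quintic, and in a general direction at its triple
points. Then we compute the pull--back of the CM line bundle to a resolution of
the quintic, and to $\overline M_2$. The two answers agree, and this forces the
moduli map to be regular everywhere. The principle that the CM degree detects
stable limits is due to Wang and Xu \cite{WX}.

In \S\ref{sec:prel} we collect the tools we need. In \S\ref{sec:V} we study the
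reducible surfaces, and in \S\ref{sec:main} we prove the theorem.

\subsection*{Notation}
We work over $\CC$. Vectors of $\CC^6$ are multiplied coordinatewise, scalars are
identified with constant vectors, and $\tr{y}:=\sum y_i$. We set
$U:=\{y:\tr y=0\}$. Its dual is $U^*=\CC^6/\CC$, with pairing $\tr{xy}$. We write
$e_k(y)$ for the elementary symmetric functions, and $e_k:=e_k(a)$. For $a\in U$
one has $\tr{a^3}=3e_3$.

\section{Preliminaries}\label{sec:prel}

\subsection{Stable surfaces}
Our references for log canonical (lc) and semi log canonical (slc) singularities,
and for stable families, are \cite{Ko1,Ko2}. Let $\Mbar$ be the projective coarse
moduli space of stable surfaces with $K^2=16$, $\chi=2$. The numbers $p_g$ and $q$
are locally constant on it \cite{KK}. By \cite{PX}, it carries an \emph{ample}
$\QQ$--line bundle $\kappa$, the CM line bundle, whose degree on a stable family
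$\Scal\to T$ over a smooth projective curve is $K_{\Scal/T}^3$.

If $M$ is smooth and projective and $f:M\dashrightarrow\Mbar$ is a rational map,
$f^*\kappa$ denotes the extension to $M$ of the pull--back to the domain of $f$.

\begin{lem}\label{lem:ext}
Let $D\subset M$ be a smooth irreducible subvariety meeting the domain of $f$.
Assume that $f|_D$ extends to a morphism $f_D$. Then $(f^*\kappa)|_D-f_D^*\kappa$
is $\QQ$--linearly equivalent to an effective divisor, whose support is the set of
points of $D$ at which $f$ is not defined.
\end{lem}

\begin{proof}
Embed $\Mbar$ by a multiple $r\kappa$. Then $f$ is given by sections $s_i$ of
$rf^*\kappa$, whose common zero set is the indeterminacy locus because $M$ is
smooth. The map $f_D$ is given by sections $s_i'$ of $rf_D^*\kappa$ without common
zeros. Hence $s_i|_D=s\,s_i'$ for a regular section $s$, and we take
$\frac1r\operatorname{div}(s)$.
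\end{proof}

\begin{lem}\label{lem:cover}
Let $\Xcal\to T$ be a stable family over a smooth curve. Assume that the singular
locus of the general fibre is an even set of nodes. After a finite base change,
the double cover branched at the nodes extends to a finite morphism
$\pi:\Scal\to\Xcal$, \'etale over the smooth locus of every fibre, such that
$\Scal\to T$ is stable and $K_{\Scal/T}=\pi^*K_{\Xcal/T}$. If the fibres of $\Xcal$
are Gorenstein, so are those of $\Scal$.
\end{lem}

\begin{proof}
After a base change the cover is defined over the generic fibre. Let $\Scal$ be the
normalization of $\Xcal$ in it. The fibres of $\Xcal$ are reduced, so a further base
change, with even ramification at finitely many given points, makes $\pi$ \'etale in
codimension one. By purity, $\pi$ is then \'etale over the smooth locus of $\Xcal$.
The pairs $(\Xcal,X_s)$, $s\in T$, are lc, hence so are the pairs $(\Scal,S_s)$. Thus
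the family is stable. Its fibres are Cohen--Macaulay, which gives the last
assertion.
\end{proof}

\subsection{The Segre cubic and the Igusa quartic}\label{ssec:segre}
The following facts are classical (see \cite[\S\S9.4, 10.3]{Do}, \cite{Do2},
\cite[Ch.~3]{Hu}).

The \emph{Segre cubic} $\Sigma\subset\PP(U)$ is defined by $\tr{y^3}=0$. It contains
15 planes, and has ten nodes, given by the vectors $n\in U$ with entries $\pm1$. Its
Gauss map $y\mapsto y^2$ is an open immersion, off the planes, into the dual variety
$\Ical\subset\PP(U^*)$, the \emph{Igusa quartic}. The closure of the graph is the
blow--up $\tilde\Sigma$ of the nodes. The singular locus of $\Ical$ is the
$S_6$--orbit of the line $x_1=x_2$, $x_3=x_4$, $x_5=x_6$. These 15 lines meet at the
15 permutations of $(0,0,0,0,1,1)$, and away from these points $\Ical$ is
transversally nodal along them.

Represent $x\in U^*$ with $x_5=-x_6=v$, and put $z_i=2x_i-(x_1+\dots+x_4)$ for
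$i\le4$. The $S_6$--invariant equation of $\Ical$ is then (cf.\ \cite{Mu})
\begin{equation}\label{eq:I}
I=R^2-64z_1z_2z_3z_4,\qquad R=R_0(z)-16v^2,\qquad
R_0(z)=2\sum z_i^2-\Big(\sum z_i\Big)^2 .
\end{equation}

One has $\tilde\Sigma\cong\overline M_{0,6}$, whence a morphism
$\tilde\Sigma\to\overline M_2$, $b\mapsto C_b$, whose fibres are the $S_6$--orbits.
The boundary of $\overline M_{0,6}$ consists of the strict transform $D_2$ of the 15
planes and the exceptional divisor $D_3$. If $\eta$ is the hyperplane class, then
$5\eta\sim D_2+3D_3$. For general $b\in\Sigma$, put $k_j(z)=\tr{b^{3-j}z^j}$, with
$z$ in a hyperplane of $U$ not containing $b$. Then:
\begin{itemize}
\item[(K1)] $\Ical\cap\{\tr{bx}=0\}$ is the Kummer quartic of $C_b$, with a node at
$b^2$;
\item[(K2)] the branch locus $3k_2^2=4k_1k_3$ of the projection of $\Sigma$ from $b$
is a Kummer quartic; $k_1=k_2=0$ is a smooth trope conic, on which $k_3$ cuts six
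distinct nodes.
\end{itemize}

\subsection{The invariant quintic}\label{ssec:quintic}
The Weyl group $W=W(E_6)$ is the group of linear transformations of
$U\oplus\CC=\{(a,t)\}$ permuting the 27 \emph{weights} $a_i\pm t$, $-a_i-a_j$. It has
the maximal subgroup $S_6\times\{t\mapsto\pm t\}$. The sum of the fifth powers of the
weights is $60F$, where
\begin{equation}\label{eq:F}
F=t^2e_3+e_5,\qquad 2tF=\prod(t+a_i)-\prod(t-a_i).
\end{equation}
Let $Y\subset\PP^5$ be the quintic $F=0$. The basic invariants of $W$ have degrees
$2,5,6,8,9,12$, so $Y/W\cong\PP(2,6,8,9,12)$. We set
\[\Omega:=\{(a,t)\in Y:\ te_3\ne0\}.\]
Since $\partial F/\partial t=2te_3$ and the representation of $W$ is irreducible,
\emph{the $W$--translates of $\Omega$ cover the smooth locus $Y^\circ$ of $Y$}.

The singular locus of $Y$ consists of 120 lines, the orbit of $a_4=a_5=a_6=t=0$. They
meet only at 36 triple points, the orbit of $a=0$, and each line contains three of
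these \cite[Ch.~6]{Hu}. Let $\tilde Y$ be obtained by blowing up first the points and
then the lines. Let $A$ and $B$ be the respective total exceptional divisors, and $H$
the hyperplane class.

In the chart $(a,t)=(\eps b,1)$ the first blow--up has equation
$e_3(b)+\eps^2e_5(b)=0$. So the component $A_0$ of $A$ over $a=0$ is $\tilde\Sigma$.
After the first blow--up, each line has normal bundle $\Ocal(-2)^{\oplus4}$ in the
ambient space, and the equation of $Y$ is a section of a line bundle of degree
$5-9=-4$ on it. Its quadratic part in the normal directions is therefore constant.
For the above line it is the non--degenerate form $t^2+a_4a_5+a_4a_6+a_5a_6$. Thus
$\tilde Y$ is smooth, and each component of $B$ is the product of $\PP^1$ and a
quadric surface. For a curve $\gamma=\PP^1\times\{\mathrm{pt}\}$ in $B$ we get
\begin{equation}\label{eq:int}
H\gamma=1,\quad A\gamma=3,\quad B\gamma=-2;\qquad
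H|_{A_0}=0,\quad A|_{A_0}=-\eta,\quad B|_{A_0}=D_3 .
\end{equation}

\section{The reducible surfaces}\label{sec:V}

Let $C$ be a smooth curve of genus $g\ge2$ on an abelian surface $V_1$. Let $V$ be the
union of $V_1$ and $V_2=C\times C$, with $C$ identified with the diagonal $\Delta$. The
two normal bundles are dual to each other, so $\mathcal T^1_V\cong\Ocal_C$. For $g=2$
this is $V_C$.

\begin{thm}[Schoen \cite{Sc}]\label{thm:schoen}
If $g=2$, the deformation space of $V$ is smooth of dimension $4$, and its general
member is smooth.
\end{thm}

Thus $\Sbar$ is the only irreducible component of $\Mbar$ through these surfaces. In
higher genus the behaviour is the opposite.

\begin{prop}\label{prop:genus}
If $g\ge3$, every small deformation of $V$ is a surface of the same form. In
particular $V$ is not smoothable.
\end{prop}

\begin{proof}
Suppose that a first order deformation $\mathcal V$ is not locally trivial. As
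$\mathcal T^1_V\cong\Ocal_C$, it has the form $xy=\eps$ at every point of $C$. So
$\Omega^1_{\mathcal V}|_V$ is locally free of rank 3, and its dual $\Ecal$ fits in
\[0\to T_{V_2}\to\Ecal|_{V_2}\to\Ocal_{V_2}(-\Delta)\to0 .\]
Pushing out along $T_{V_2}\to \mathrm{pr}_1^*T_C$ gives a class in
$H^1(V_2,\mathrm{pr}_1^*T_C(\Delta))$. The bundle $\Ecal|_C$ is the sum of
$T_{V_1}|_C$ and $T_{V_2}|_C$, which meet in $T_C$. Hence this class restricts on
$\Delta$ to the class $\xi\in H^1(C,\omega_C^{-2})$ of
\[0\to T_C\to T_{V_1}|_C\to\omega_C\to0 .\]
One has $\xi\neq0$, because the middle term is trivial. Being a restriction, $\xi$ is
killed by the coboundary $H^1(C,\omega_C^{-2})\to H^2(V_2,\mathrm{pr}_1^*T_C)$. This
map is dual to the multiplication
\[H^0(\omega_C^{2})\otimes H^0(\omega_C)\to H^0(\omega_C^{3}).\]
For $g\ge3$ the multiplication is surjective, by Noether's theorem or, if $C$ is
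hyperelliptic, by inspection of the usual monomial bases. This is a contradiction.

So all first order deformations are locally trivial. Every deformation of
$(C\times C,\Delta)$ comes from one of $C$, hence they are all induced by deformations
of $(V_1,C)$. The latter are unobstructed, since $h^1(V_1,\Ocal(C))=0$ and polarized
abelian surfaces are unobstructed. The resulting family of surfaces $V$ has a smooth
base and surjective Kodaira--Spencer map, so it is complete.
\end{proof}

From now on $g=2$. For a stable curve $C$ we consider two pairs.
\begin{itemize}
\item[$\rhd$] $(V_1,\Theta)$ is the canonical compactified Jacobian in degree 1 with
its theta divisor \cite{Al,AN}. The surface $V_1$ is slc with trivial dualizing sheaf,
and $\Theta\cong C$ is an ample Cartier divisor with $h^0(\Ocal(\Theta))=1$. These
pairs vary in flat families. The relative dualizing sheaf is the pull--back of the
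Hodge line bundle $\lambda$.
\item[$\rhd$] $V_2$ is the fibre over $C$ of
$\overline{\mathcal M}_{2,2}\to\overline{\mathcal M}_2$, and $\Delta\cong C$ is the
divisor where the two points collide. So $(V_2,\Delta)\to C$ is a family of stable
one--pointed curves. If $\omega_1,\omega_2$ are the two pull--backs of $\omega_C$, then
$K_{V_2}+\Delta=\omega_1+(\omega_2+\Delta)$. This is ample, because $\omega_2+\Delta$ is
nef and relatively ample.
\end{itemize}
Both pairs are stable, and consist of a Gorenstein surface and a Cartier divisor. Gluing
$\Theta$ to $\Delta$, and the two log canonical bundles by residues, we obtain a
Gorenstein stable surface $V_C$. This can be done over an \'etale atlas of
$\overline{\mathcal M}_2$, because an isomorphism of families of stable curves extends
from a dense open subset of a normal base. We get a morphism
\[j:\overline M_2\to\Sbar,\qquad C\mapsto V_C .\]
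Since $\omega_{V_C}|_{V_1}\cong\Ocal(\Theta)$, every section of $\omega_{V_C}$ vanishes
on $C$.

\begin{prop}\label{prop:kappaV}
The morphism $j$ is finite, and the pull--back of $j^*\kappa$ to $\tilde\Sigma$ is
numerically equivalent to $42\eta-11D_3$.
\end{prop}

\begin{proof}
Let $\mathcal C\to T$ be a generically smooth family of stable curves over a smooth
projective curve, and put $\kappa_1=\omega_{\mathcal C/T}^2$. The family of first
components contributes
\[(\lambda+\Theta)^3=(\lambda+\Theta)^2\Theta+(\lambda+\Theta)^2\lambda=\kappa_1+2\lambda\]
to the degree of $\kappa$. The family of second components is a small modification of
$\mathcal C\times_T\mathcal C$, with $\Delta|_\Delta=-\omega_{\mathcal C/T}$. It
contributes
\[(\omega_1+\omega_2+\Delta)^3=(12+12-6+1)\kappa_1=19\kappa_1 .\]
So $j^*\kappa\equiv20\kappa_1+2\lambda$, which is ample.

In genus 2 one has $10\lambda=\delta_0+2\delta_1$ and
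$\kappa_1=12\lambda-\delta_0-\delta_1$. The classes $\delta_0,\delta_1$ pull back to
$2D_2$ and $\frac12D_3$ (see \cite{CH}). Since $D_2\sim5\eta-3D_3$, the classes $\lambda$
and $\kappa_1$ pull back to $\eta-\frac12D_3$ and $2\eta-\frac12D_3$, and the formula
follows.
\end{proof}

\section{Construction of all stable Schoen surfaces}\label{sec:main}

For $p=(a,t)\in\Omega$ define quadratic forms on $U^*$ by
\begin{equation}\label{eq:Q}
P_a(x)=\sum_{i<j}\Big(\prod_{k\ne i,j}a_k\Big)(x_i-x_j)^2,\qquad
Q_p(x)=P_a(x)-t^2\tr{ax}^2,
\end{equation}
and put $X_p:=\Ical\cap\{Q_p=0\}$. Let $\Omega_0\subset\Omega$ be the open set where no
weight vanishes. The theorem of the Introduction is contained in the following one.

\begin{thm}\label{thm:main}
There is a surjective $W$--invariant morphism $f:\tilde Y\to\Sbar$, $p\mapsto S_p$, with
these properties.
\begin{enumerate}
\item[(i)] For every $p\in\Omega$ the quadric $Q_p$ is smooth, $X_p$ is stable, and $S_p$
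is Gorenstein. The canonical map of $S_p$ is a finite morphism of degree $2$ onto $X_p$,
\'etale over the smooth locus. If $p\in\Omega_0$, then $S_p$ is smooth, and the singular
locus of $X_p$ consists of $40$ nodes.
\item[(ii)] If $p\in\Omega-\Omega_0$, then $a_5=-a_6=t$ up to a permutation, $X_p$ is
singular along three concurrent lines, and $S_p$ is not normal.
\item[(iii)] $\Sbar$ is the disjoint union of $f(\Omega)$ and
$f(A\cup B)=j(\overline M_2)$.
\item[(iv)] The map $\tilde Y/W\to\Sbar$ is birational, and the curves contracted by $f$
are exactly the curves $\gamma$. So the normalization of $\Sbar$ is obtained from
$\tilde Y/W$ by contracting their images.
\end{enumerate}
\end{thm}

On $\Omega$ one has $e_5=-t^2e_3\ne0$. The form $\tr{ay^2}$ on $U$ has discriminant $e_5$,
and Lagrange's identity gives
\begin{equation}\label{eq:dual}
P_a(ay)=e_5\tr{ay^2},\qquad y\in U .
\end{equation}
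So $P_a/e_5$ is its dual form. It follows that $Q_p/e_5=P_a/e_5+\tr{ax}^2/e_3$ is
non--degenerate, with inverse polarity
\[N:U\to U^*,\qquad N(y)=ay-\frac{\tr{a^2y}}{4e_3}\,a^2 .\]
As in \cite{RRS}, we find ten of the nodes by duality.

\begin{lem}\label{lem:nodes}
For every $p\in\Omega_0$ the surface $X_p$ has $40$ nodes and no other singularity.
\end{lem}

\begin{proof}
Consider the singular line $x=(\xi_1,\xi_1,\xi_2,\xi_2,\xi_3,\xi_3)$ of $\Ical$. Put
$s_k=a_{2k-1}+a_{2k}\neq0$ and $\pi_k=a_{2k-1}a_{2k}+t^2$. With cyclic sums, we have on
this line
\[Q_p=\sum s_is_j\pi_k(\xi_i-\xi_j)^2,\qquad\text{while}\qquad
0=F=\sum s_i\pi_j\pi_k+t^2s_1s_2s_3 .\]
The determinant of this binary form is
$s_1s_2s_3\sum s_i\pi_j\pi_k=-(ts_1s_2s_3)^2\ne0$. Its value at $\xi=(0,0,1)$ is
$s_3(s_1\pi_2+s_2\pi_1)$. If this were zero, $F=0$ would give $\pi_1\pi_2+t^2s_1s_2=0$,
and then
\[\prod_{i\le4}(t+a_i)=(\pi_1+ts_1)(\pi_2+ts_2)=0,\]
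which is excluded. So the 15 lines give exactly 30 nodes.

The smooth locus of $\Ical$ is an open subset of $\tilde\Sigma$, a point $x$ being paired
with its tangent hyperplane $y\in\Sigma$. There the singular scheme of $X_p$ is defined by
the condition that $x$ be proportional to $N(y)$. We show that it is reduced, with at most
one point for each node $n$ of $\Sigma$.

Assume first that $y$ is not a node, so $x=y^2$. Rescale $y$ so that the condition reads
\[y^2=2ay-\tfrac12\ell a^2+\mu,\qquad \ell=\tr{a^2y}/e_3,\quad\mu\in\CC .\]
Pairing with $a$ gives $\tr{ay^2}=\frac12\ell e_3$. Pairing with $y$ then gives
$\ell(\ell-2)=0$.

Where $\ell=2$, the condition is $(y-a)^2=\mu$, and $y\ne a$ as $a\notin\Sigma$.
Scheme--theoretically, this says that $y=a+sn$ for a node $n$. Then $\ell=2$ becomes
$s\tr{a^2n}=-e_3$. We get one reduced point if $\tr{a^2n}\ne0$, and none otherwise.

If $\ell=0$, then $y(y-2a)=\mu$ and $\tr{(y-2a)^3}=-24e_3\ne0$. If $\mu\neq0$, then
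$\tr{y^{-1}}=0$, so $e_1(y)=e_3(y)=e_5(y)=0$. The entries of $y$ then come in opposite
pairs, and $\tr{y^{-3}}=0$, a contradiction. If $\mu=0$, the vectors $y$ and $y-2a$ have
disjoint supports, and the second has at least three non--zero entries. So $y\in\Sigma$
has at most three, hence exactly two. Then $y^2$ is singular on $\Ical$, against our
assumption.

Assume now $y=n$. From $\tr{nN(n)}=0$ we get $\tr{a^2n}=0$ and $x=an$. Near this point
$\tilde\Sigma$ is described by
\[y=n+rw,\qquad x=2nw+rw^2,\qquad 3\tr{nw^2}+r\tr{w^3}=0 .\]
Here $w$ lies in a complement of $n$ containing $a$, and $(r,w)\sim(r/c,cw)$. Fix the scale
by writing the condition as $x=2N(y)$. Our point is $(r,w)=(0,a)$. Since $N(a)=a^2/4$, a
tangent vector $(\dot r,\dot w)$ satisfies
\[n\dot w=-\tfrac14\dot ra^2\ \text{ in } U^*,\qquad
0=6\tr{an\dot w}+3e_3\dot r=-\tfrac32e_3\dot r .\]
So it is zero.

Hence $X_p$ has only nodes, and at most 40. For $a=(1,1,1,1,1,-5)$ the points $a+sn$ are
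obtained from $(1,1,1,-4,-4,5)$ by permuting the first five entries. They are distinct and
off the planes of $\Sigma$. So the general $X_p$ has 40 nodes. In a family of nodal surfaces
this number cannot drop under specialization.
\end{proof}

The formula \eqref{eq:Q} is invariant only under $S_6\times\{\pm1\}$. To exhibit the other
symmetries, write $a_5=m+u$, $a_6=m-u$. Let $\sigma_k$ be the elementary symmetric functions
of $a_1,\dots,a_4$, so that $\sigma_1=-2m$. In the coordinates of \eqref{eq:I},
\begin{equation}\label{eq:Q2}
Q_p=(m^2-u^2)G+2mM_2+4uvM_1+(4\sigma_4+2m\sigma_3)v^2-t^2(L+2uv)^2,
\end{equation}
where $L$, $M_k$, $G$ are the polynomials
\[L=\sum_{i\le4}a_ix_i,\qquad M_k=\sum_{i\le4}\frac{\sigma_4}{a_i}x_i^k,\qquad
G=\frac{\sigma_3M_2-M_1^2}{\sigma_4}.\]

\begin{lem}\label{lem:sym}
Let $g\in W$, and let $p$ be a general point of the affine cone over $Y$. There is
$\phi\in\mathrm{GL}(U^*)$, depending rationally on $p$, such that
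\[Q_{gp}\circ\phi=\alpha Q_p,\qquad I\circ\phi\equiv\beta I \pmod{Q_p},\]
with non--zero scalars $\alpha,\beta$. In particular $X_{gp}\cong X_p$. Moreover, setting
$d(p)=t^{24}e_3^{12}$,
\begin{equation}\label{eq:cocycle}
d(gp)\,(\det\phi)^{32}=\alpha^{28}\beta^{26}\,d(p).
\end{equation}
\end{lem}

\begin{proof}
The statement is stable under composition, and is clear on the maximal subgroup
$S_6\times\{\pm1\}$. So it suffices to treat the involution $p\mapsto p'$ given by
\[a_i'=-a_i-m\ \ (i\le4),\qquad m'=m,\qquad u'=t,\qquad t'=u,\]
which permutes the weights and is not in that subgroup. Primes refer to $p'$. Put
\[\Pi=\prod_{i<j\le4}(a_i+a_j)=\sigma_1\sigma_2\sigma_3-\sigma_3^2-\sigma_1^2\sigma_4,\]
and let $\nu_i$ be the product of the three factors not involving $a_i$. Since
$a_1'+a_2'=a_3+a_4$, etc., we have $\nu_i\nu_i'=\Pi=\Pi'$ and $\prod\nu_i=\Pi^2$. From
\[e_3=\sigma_3+2m\sigma_2-2m(m^2-u^2),\quad e_5=2m\sigma_4+(m^2-u^2)\sigma_3,\quad
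e_3'=2mt^2-\sigma_3\]
and $F=0$ we get
\begin{gather}
e_3e_3'=\Pi,\qquad m(2\sigma_4+m\sigma_3-2t^2u^2)=-t^2e_3-u^2e_3',\label{eq:F1}\\
(m^2-u^2)e_3'=t^2(\sigma_3+2m\sigma_2)+2m\sigma_4 .\label{eq:F2}
\end{gather}

Define $x'=\phi(x)$ by
\[z_i'=\nu_iz_i,\qquad \tr{a'x'}=-e_3'\tr{ax}.\]
One has $4uv=2\tr{ax}+\sum a_i'z_i$. Its primed version, together with
$a_i\nu_i=\sigma_1\sigma_3-\sigma_1\sigma_4/a_i-\sigma_3a_i$, gives
\[tv'=m(M_1-t^2L)-e_3'uv .\]
We claim that
\begin{equation}\label{eq:key}
t^2\big(R(x')+\Pi R(x)\big)=8me_3'\,Q_p(x).
\end{equation}
Compare with \eqref{eq:Q2}. The terms linear in $v$ agree at once, and the terms in $v^2$
agree by \eqref{eq:F1}. By \eqref{eq:F2}, what remains is the identity
\[R_0(z')+\Pi R_0(z)=8m\big((\sigma_3+2m\sigma_2)G+4m^2M_2+\sigma_3L^2-4mM_1L\big)\]
of quadratic forms in $x_1,\dots,x_4$. At $(1,1,0,0)$ both sides equal
$16m^2(a_1+a_2)^2(a_3-a_4)^2$. At $(1,-1,-1,-1)$ both equal $16(\nu_1^2+\Pi)$. These points
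are $z=(0,0,-2,-2)$ and $z=(4,0,0,0)$, and a quadratic form is determined by its values at
their permutations. This proves \eqref{eq:key}.

The composition of $\phi$ with the analogous map for $p'$ is multiplication by $\Pi$. So
\eqref{eq:key} for $p'$ reads $u^2\Pi\,(\Pi R(x)+R(x'))=8me_3Q_{p'}(x')$. With
$\theta=ue_3'/t$, we obtain
\[Q_{p'}(x')=\theta^2Q_p(x),\qquad I(x')\equiv\Pi^2I(x)\pmod{Q_p},\qquad
\det\phi=-\theta\,\Pi^2 .\]
Now \eqref{eq:cocycle} follows from $\Pi=e_3e_3'$.
\end{proof}

\begin{lem}\label{lem:slc}
If $p\in\Omega-\Omega_0$, then $a_5=-a_6=t$ up to a permutation. The surface $X_p$ is slc,
and it is singular along three concurrent lines.
\end{lem}

\begin{proof}
If some $a_i=\pm t$, then some $a_j=\mp t$ by \eqref{eq:F}. If $a_5+a_6=0$, then
$F=(t^2-a_5^2)e_3$. So we may assume $a_5=-a_6=t=1$.

With $\chi_1=(1,1,-1,-1)$, $\chi_2=(1,-1,1,-1)$, $\chi_3=\chi_1\chi_2$, write
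\[(a_1,\dots,a_4)=\sum c_j\chi_j,\qquad (x_1,\dots,x_4)=x_0+\sum f_j\chi_j,\qquad v=2f_0 .\]
Sums and products over $j$ run from 1 to 3. We have $e_3=8c_1c_2c_3\ne0$. Put $w_j=c_jf_j$ and
$\delta=\frac12(\sum c_j^2-1)$. Then \eqref{eq:I} and \eqref{eq:Q2} become
\begin{align*}
2^{-12}I&=\sum_{i<j}f_i^2f_j^2+2x_0f_1f_2f_3+f_0^2\Big(x_0^2+f_0^2-\sum f_j^2\Big),\\
2^{-6}Q_p&=c_1c_2c_3f_0x_0-\sum_{i<j}w_iw_j-f_0\sum(\delta+1-c_j^2)w_j
-\tfrac14(1-\sigma_4)f_0^2 .
\end{align*}
The three lines $f_0=f_i=f_j=0$ are singular on $\Ical$ and lie on the quadric
$\mathcal Q=\{Q_p=0\}$.

The open set $f_0=1$ of $\mathcal Q$ is an affine space with coordinates $w_1,w_2,w_3$. There
$2^{-12}I=(x_0+f_1f_2f_3)^2-\prod(f_j^2-1)$, so $X_p$ has equation
\begin{gather*}
\Phi=\Psi^2-\prod(w_j^2-c_j^2),\\
\Psi=w_1w_2w_3+\sum_{i<j}w_iw_j+\sum(\delta+1-c_j^2)w_j+\tfrac14(1-\sigma_4).
\end{gather*}
Put $r_j=w_j+c_j^2-\delta$, $r=r_1+r_2+\delta$ and $\rho=(w_1^2-c_1^2)(w_2^2-c_2^2)$. Then
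$\Psi=\psi_1w_3+\psi_0$, with $\psi_1=w_1w_2+r$ and $\psi_0=r_1r_2+c_3^2r$. Expanding, one
finds
\[\psi_0^2-c_3^2(\psi_1^2-\rho)=(r_1^2-c_2^2c_3^2)(r_2^2-c_1^2c_3^2).\]
So $\Phi$ is quadratic in $w_3$, with leading coefficient $\psi_1^2-\rho\not\equiv0$ and
discriminant $4h_1(w_1)h_2(w_2)$, where
\[h_i(w_i)=(w_i^2-c_i^2)(r_i^2-c_j^2c_k^2),\qquad\{i,j,k\}=\{1,2,3\}.\]
Each $h_i$ has degree 4, and has no triple root because $c_1c_2c_3\neq0$.

By adjunction it suffices to prove that $(\mathcal Q,X_p)$ is lc. Put
$\varpi=dw_1\wedge dw_2\wedge dw_3/\Phi$. The line bundle $\omega_{\mathcal Q}(X_p)=\Ocal(1)$
is generated by $\varpi$, $w_j\varpi$, $x_0\varpi$. We must show that these forms have at most
simple poles along every divisor over $\mathcal Q$. By the equation of $\mathcal Q$ and by
symmetry, it is enough to treat $\varpi$, $w_1\varpi$ and $w_1w_2\varpi$. The property can be
checked after a generically finite pull--back.

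Let $E_i$ be a component of the smooth projective model of $y_i^2=h_i(w_i)$, and put
$\zeta=(\partial\Phi/\partial w_3)/(2y_1y_2)$. Solving for $w_3$ gives a dominant map
$E_1\times E_2\times\PP^1\dashrightarrow\mathcal Q$, under which
\[\varpi=\frac{dw_1}{y_1}\wedge\frac{dw_2}{y_2}\wedge\frac{d\zeta}{\zeta^2-1}.\]
The forms $dw_i/y_i$ and $w_i\,dw_i/y_i$ have at most simple poles on $E_i$. So our three forms
have logarithmic poles along a normal crossing divisor, as required.
\end{proof}

Next we approach a triple point of $Y$. Let $\iota$ be the involution of $V_C$ induced by the
hyperelliptic involution of a smooth curve $C$. As observed in \cite{CMR}, $V_C/\iota$ is the
union of the Kummer surface and of $(C\times C)/\iota$. They meet along a rational curve through
six nodes of each, and there are 40 further nodes.

Take an arc $p=(\eps b,1)$, with $b=b(\eps)$, such that $b_0=b(0)$ is general in $\Sigma$. It
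is transverse to $A_0$. Here $e:=e_5(b)$ is a unit and $e_3(b)=-e\eps^2$. Since
$Q_p=\eps^4P_b-\eps^2\tr{bx}^2$, the surfaces $X_p$ fit in the flat family of complete
intersections
\begin{equation}\label{eq:arc}
\Xcal:\qquad I(x)=0,\qquad \tr{bx}=\eps w,\qquad w^2=P_b(x).
\end{equation}

\begin{lem}\label{lem:deg}
There is a weighted blow--up $\mu:\Xcal'\to\Xcal$ of a point, whose exceptional divisor $Z_1$
satisfies $K_{\Xcal'}=\mu^*K_\Xcal-Z_1$ and $Z_1^3=1$. The family $\Xcal'$ is stable, with
central fibre $V_C/\iota$, where $C=C_{b_0}$. The $40$ nodes of the nearby fibres are even, and
the corresponding double covers form a smoothing of $V_C$ with smooth total space.
\end{lem}

\begin{proof}
Let $o$ be the point $x=b_0^2$, $w=\eps=0$. Near $o$ write $x=(b+z)^2$ with $b+z\in\Sigma$,
where $z$ lies in a fixed hyperplane of $U$ not containing $b_0$. Put $k_j=\tr{b^{3-j}z^j}$.
The equation of $\Sigma$ is the first one in \eqref{eq:loc} below. Using it and
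\eqref{eq:dual}, we get
\[\tr{bx}=-e\eps^2-k_2-\tfrac23k_3,\qquad
P_b(x)=e\big(e\eps^2+2k_2+\tfrac83k_3\big)+P_b(z^2).\]
So, with $w=-e\eps-s$, the germ $(\Xcal,o)\subset\CC^6$ is
\begin{equation}\label{eq:loc}
k_1=e\eps^2-k_2-\tfrac13k_3,\qquad \eps s=k_2+\tfrac23k_3,\qquad
s^2=\tfrac43ek_3+P_b(z^2).
\end{equation}

Let $\mu$ be the blow--up in which $\eps,z,s$ have weights $1,2,3$. The initial forms, evaluated
at $b=b_0$, are
\[k_1=e\eps^2,\qquad \eps s=k_2,\qquad 3s^2=4ek_3 .\]
They define a complete intersection of degrees $2,4,6$ in $\PP(1,2,2,2,2,3)$, which is $Z_1$.
Indeed, the coordinates $z$ give a finite map to the Kummer quartic $3k_2^2=4k_1k_3$ of (K2).
This map is an isomorphism over $k_1\neq0$, and sends $\Gamma=\{\eps=0\}$ to the trope conic.
Thus $Z_1$ is integral, and isomorphic to the quartic, which is normal. The discrepancy of $Z_1$
is $12-1-12=-1$, and $Z_1^3=(2\cdot4\cdot6)/(2^4\cdot3)=1$.

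By (K2), the affine cone over $\Gamma$ is smooth off the vertex. So along $\Gamma$ the threefold
$\Xcal'$ is smooth, with reduced normal crossing central fibre $Z_1\cup Z_2$, except at the six
points $s=0$. At these points it is $\CC^3/\pm1$, and $\eps$ is the product of two coordinates.

We identify $Z_2$. The central fibre $X_0$ of $\Xcal$ is the double cover $w^2=P_{b_0}(x)$ of the
Kummer quartic of $C$ in (K1). By \eqref{eq:loc}, $P_{b_0}$ vanishes on this quartic to order
exactly 3 at the node $b_0^2$. So it is the equation of the tangent cone there.

Take this node as the origin, and let $\xi:C\to\PP^1$ be the hyperelliptic map. The projection
from the node sends the class of $P_1-P_2$ to $(1:\xi_1+\xi_2:\xi_1\xi_2)$, where
$\xi_i=\xi(P_i)$. In these coordinates the equation of the tangent cone is $(\xi_1-\xi_2)^2$
\cite[Ch.~3]{CF}. The branch curve is therefore irreducible, and it is reduced by
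\eqref{eq:loc}. Hence $X_0$ is normal, with function field obtained by adjoining $\xi_1-\xi_2$.
In other words, $X_0$ is $(C\times C)/\iota$ with the image of $\Delta$ contracted.

Both $(C\times C)/\iota$ and $Z_2$ are partial resolutions of $o\in X_0$ with only nodes. Both
have relatively ample canonical class; for $Z_2$ this follows from
$K_{Z_2}=\mu^*K_{X_0}-2\Gamma$. By the uniqueness of the relative canonical model, they
coincide. The six nodes of $Z_1$ on $\Gamma$ are those of $Z_2$. So $Z_1$ is the Kummer surface
of the same curve $C$, and $Z_1\cup Z_2\cong V_C/\iota$.

The last step follows the evenness argument of \cite{CMR}. The nearby fibres are smooth near
$\Gamma$, and have 40 nodes by Lemma \ref{lem:nodes}. So the family is locally trivial at each of
the 40 nodes off $\Gamma$. Hence $\Xcal'$ is an orbifold, and $V_C$ is an \'etale double cover of
its central fibre in the orbifold sense. This cover extends to a neighbourhood of the fibre,
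giving a smooth threefold fibred over the disc with central fibre $V_C$. As $V_C$ is stable, so
is the quotient family $\Xcal'$.
\end{proof}

The family of the $X_p$ is equisingular over the connected set $\Omega_0$, so the nodes are even
for all $p\in\Omega_0$. The double cover $S_p$ branched at them is smooth. It is unique, because
the resolution of a nodal complete intersection surface is simply connected. By Lemmas
\ref{lem:sym} and \ref{lem:deg} and Theorem \ref{thm:schoen}, we obtain a $W$--invariant rational
map
\[f:\tilde Y\dashrightarrow\Sbar,\qquad p\mapsto S_p,\]
whose restriction to $A_0=\tilde\Sigma$ is $b\mapsto V_{C_b}$.

\begin{lem}\label{lem:class}
One has $f^*\kappa\equiv104H-42A-cB$ for some $c\in\QQ$.
\end{lem}

\begin{proof}
Since $f$ is $W$--invariant and $Y/W$ is a weighted projective space, $f^*\kappa$ is a rational
combination of $H,A,B$. Let $T$ be the intersection of three general members of $|nH-A|$, with
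$n\gg0$. This curve misses $B$ and the indeterminacy locus, and meets $A$ transversally at general
points. The ratio of $HT$ to $AT$ varies with $n$. So it suffices to show that
$f^*\kappa\cdot T=(104H-42A)T$.

Every point of $T$ can be moved by $W$ into $\Omega$ or into $A_0$. Through the maps $\phi$ of Lemma
\ref{lem:sym}, the equations \eqref{eq:Q} or \eqref{eq:arc} then give a local model of the generic
surface $X_p\subset\PP^4_{\CC(T)}$. These models glue to a flat family
$\Xcal\subset\operatorname{Proj}\operatorname{Sym}\Ecal$ over $T$, with $\Ecal$ of rank 5. Its
equations are line subbundles $\Ncal_2\subset\operatorname{Sym}^2\Ecal$ and
$\Ncal_4\subset\operatorname{Sym}^4\Ecal/(\Ncal_2\operatorname{Sym}^2\Ecal)$.

Let $d_1,d_2,d_4$ be the degrees of $\Ecal,\Ncal_2,\Ncal_4$. By adjunction, $K_{\Xcal/T}$ is the
tautological class plus $d_1-d_2-d_4$ fibres. Hence
\[K_{\Xcal/T}^3=8d_1-4d_2-2d_4+24(d_1-d_2-d_4)=\deg\Lambda,\]
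where
\[\Lambda=(\det\Ecal)^{32}\otimes\Ncal_2^{-28}\otimes\Ncal_4^{-26}.\]

Let $\mathrm{vol}$ be a generator of $\wedge^5U$, and consider
\[\varsigma=d(p)\,\mathrm{vol}^{32}\otimes Q_p^{-28}\otimes I^{-26}.\]
It is homogeneous in $p$ of degree $60-112=-52$, so it is a rational section of $\Lambda(-52H)$. By
\eqref{eq:cocycle}, it has the same expression in every $W$--translate of our coordinates. Hence it
has no zero or pole on $T\cap Y^\circ$.

In the model \eqref{eq:arc}, the three line bundles are generated by $\eps^{-1}\mathrm{vol}$,
$\eps^{-4}Q_p$ and $I$. Moreover $e_3(a)=-e\eps^5$, so $d(p)$ has order 60. Thus $\varsigma$ has order
$60+32-112=-20$ at each point of $T\cap A$, and
\[K^3_{\Xcal/T}=(52H-20A)T .\]

Perform the blow--up of Lemma \ref{lem:deg} over each point of $T\cap A$. Each one lowers $K^3$ by 1,
so the new family has $K^3=(52H-21A)T$. It is stable, by Lemmas \ref{lem:nodes}, \ref{lem:slc} and
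\ref{lem:deg}. By Lemma \ref{lem:cover}, $f^*\kappa\cdot T$ is twice this number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: $f$ is regular on $Y^\circ$.} By invariance we may take $p\in\Omega$. Then $X_p$ is
stable, by Lemmas \ref{lem:nodes} and \ref{lem:slc}. Let $S$ belong to the fibre over $p$ of the
closure of the graph of $f$. It is a limit along a curve through $p$ meeting $\Omega_0$. By Lemma
\ref{lem:cover}, $S$ is Gorenstein, and there is a finite morphism $\pi:S\to X_p$ of degree 2,
\'etale over the smooth locus, with $\omega_S=\pi^*\Ocal(1)$.

There are only finitely many such $S$. Indeed, the normalization of $S$ is determined by one of the
finitely many \'etale double covers of the smooth locus of $X_p$. The conductor is reduced and lies
over the singular locus. The gluing involution is an automorphism of a curve with boundary whose log
canonical class is ample. These data determine $S$ \cite[Theorem 5.13]{Ko1}. By Zariski's main
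theorem, $f$ is regular at $p$.

Since $p_g(S)=5$, the injection $H^0(X_p,\Ocal(1))\to H^0(S,\omega_S)$ is bijective, so $\pi$ is the
canonical map. Moreover $X_p$ is the quotient of $S$ by the covering involution, so $S$ is not normal
if $X_p$ is not. This proves (i) and (ii).

\smallskip
\emph{Step 2: $f$ is regular on $A\cup B$.} Apply Lemma \ref{lem:ext} to a general curve $\gamma$. By
Lemma \ref{lem:class} and \eqref{eq:int},
\[0\le f^*\kappa\cdot\gamma=104-126+2c,\]
so $c\ge11$. Now apply it to $A_0$, on which $f$ extends to the morphism $b\mapsto V_{C_b}$. By
Proposition \ref{prop:kappaV}, the indeterminacy points of $f$ on $A_0$ form the support of an
effective divisor numerically equivalent to
\[(42\eta-cD_3)-(42\eta-11D_3)=(11-c)D_3 .\]
Hence $c=11$, and $f$ is regular along $A_0$, and so along $A$.

Now $f^*\kappa\cdot\gamma=0$. Every curve $\gamma$ meets $A$, hence meets the domain of $f$. By Lemma
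\ref{lem:ext} again, $f$ is regular along every $\gamma$, and constant on it. So $f$ is a morphism,
and $f(A\cup B)=f(A)=j(\overline M_2)$.

\smallskip
\emph{Step 3: the contracted curves.} The canonical system is base point free for the surfaces in
$f(Y^\circ)=f(\Omega)$, and is not for those in $j(\overline M_2)$. So these two sets are disjoint. A
contracted irreducible curve therefore lies in $Y^\circ$ or in $A\cup B$. The first case is
impossible, because $f^*\kappa\equiv104H$ on complete curves in $Y^\circ$. In the second case the curve
is a $\gamma$, because $f$ is finite on $A$, which meets each component of $B$ in sections of its
projection to the quadric. In particular $f(\tilde Y)$ has dimension 4, so it equals $\Sbar$. This
proves (iii). It also shows that the surfaces in (ii), and the surfaces $V_C$, form irreducible
families of dimension 3.

\smallskip
\emph{Step 4: birationality.} Let $C=C_{b_0}$ be general. The preimage of $V_C$ is the $W$--orbit of
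$b_0\in A_0$. The stabilizer of $b_0$ is generated by $t\mapsto-t$, which acts by $\eps\mapsto-\eps$.

The construction of Lemma \ref{lem:deg} depends holomorphically on $b_0$, so it gives a deformation of
$V_C$ over a neighbourhood of $b_0$ in $\tilde Y$. Its Kodaira--Spencer map is injective. Indeed, the
directions along $A_0$ are locally trivial and vary the moduli of $C$, whereas a transverse direction
smooths the double curve to first order. By Theorem \ref{thm:schoen}, this neighbourhood is the
deformation space of $V_C$.

The group $\operatorname{Aut}(V_C)$ has order 4, being generated by $\iota$ and by the exchange of the
factors of $C\times C$. The involution $\iota$ extends to our family, so it acts trivially on the
deformation space. Thus $f$ has local degree at most 2 at $b_0$. It follows that
$\tilde Y/W\to\Sbar$ has local degree 1 at the only point over $V_C$. Being proper, it is birational.
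This proves (iv).
\end{proof}

\begin{rem}
By the proof of Lemma \ref{lem:slc}, the general canonical image in case (ii) is birational to
$y^2=h_1(w_1)h_2(w_2)$, the Kummer surface of a product of elliptic curves. Reducible images occur too.
For $a=(-1,-1,-1,-1,3,1)$, $t=1$, formula \eqref{eq:Q2} gives $Q_p=R$, so $X_p$ is the union of the four
quadric surfaces $R=z_i=0$.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} describes every point of the irreducible component $\Sbar$, and its
normalization. It does not decide whether $\Sbar$ is normal, or whether it meets other components of
$\Mbar$.
\end{rem}

\end{document}
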